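\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\RLC}{\mathrm{RLC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Learning a threshold function via equivalence queries:\\ a tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In proper learning with equivalence queries, a learner identifies an unknown threshold function by proposing threshold functions and receiving a counterexample to each wrong proposal.
For Boolean functions of $n$ variables, it was proved in [W.~Maass and Gy.~Tur\'an. How fast can a threshold gate learn?, 1994] that $O(n^2\log n)$ counterexamples are sufficient and $\Omega(n^2)$ are necessary.
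We close this gap by showing that $\Omega(n^2\log n)$ counterexamples are necessary, even for a randomized learner with unlimited computational power.
Thus the cutting-plane learner of Maass and Tur\'an is optimal, and threshold hypotheses are strictly weaker than arbitrary ones.
More generally, for polynomial threshold functions of any fixed degree $D$ the optimal number of counterexamples is $\Theta(n^{2D}\log n)$, whereas $O(n^{D+1})$ are enough with arbitrary hypotheses.
The proof uses identities between sums of points to force every hypothesis to make an error that reveals almost nothing about the target.
\end{abstract}

\section{Introduction}

A \emph{threshold function} on a finite set $X\subset\RR^n$ is the indicator function of the part of $X$ lying in a halfspace.
If the halfspace is replaced by the set where a polynomial of degree at most $D$ is positive, we obtain a \emph{polynomial threshold function} of degree $D$.
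Learning such functions from mistakes is one of the oldest problems of learning theory, going back to the Perceptron.

We consider this problem in the model of equivalence queries \cite{Angluin1988}, which is equivalent to the mistake-bound model of on-line learning \cite{Littlestone1988}.
The learner proposes a hypothesis.
Unless the hypothesis equals the target, a teacher answers with a \emph{counterexample}, that is, a point where the two differ.
The learner is \emph{proper} if all its hypotheses belong to the class being learned.
Every rule for updating the weights of a single threshold gate is a proper learner for threshold functions.

Maass and Tur\'an \cite{MaassTuran1994} asked how many counterexamples the best such rule needs on the Boolean cube of dimension $n$.
Using the cutting-plane method of Vaidya \cite{Vaidya1996}, they proved an upper bound of $O(n^2\log n)$.
They also proved a lower bound of $\Omega(n^2)$.
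To the best of our knowledge, neither bound has been improved since.
One obstacle is that there are only $2^{O(n^2)}$ threshold functions, so the halving algorithm \cite{Littlestone1988}, which is not proper, needs only $O(n^2)$ counterexamples.
A better lower bound must therefore exploit the fact that the \emph{hypothesis} is a threshold function.

\paragraph*{Our contribution}

Our main result is that the optimal number of counterexamples is $\Theta(n^2\log n)$.
The lower bound holds for the expected number of counterexamples of a randomized learner, against a teacher that is fixed in advance and has no memory.
The same proof gives the tight bound $\Theta(n^{2D}\log n)$ for every fixed degree $D$.
For $D\geq 2$ this exceeds the bound $O(n^{D+1})$ of the halving algorithm by a polynomial factor.
We also obtain the tight bound $\Theta(n^2\log(nk))$ for threshold functions of $k$-valued logic, and the tight bound $\Theta(n^2\log N)$ for threshold functions on the worst set of $N\geq n^{20}$ points in $\RR^n$.

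Our starting point is the way Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh \cite{LRZZZ2017} use the asummability of threshold functions \cite{Elgot1961}.
They exhibit identities between sums of points, which show that the values of a threshold function at some points force its value at another one.
In their work this allows a helpful teacher to omit the forced point.
We apply the same principle to the hypothesis, for the benefit of an unhelpful teacher.
Two summation identities, (\ref{eq:long}) and (\ref{eq:short}) below, show that a hypothesis that is correct at all points of known value is forced to be wrong at a point whose value is nearly certain anyway.
Our targets are block versions of the nested functions studied in \cite{ABS1995,LRZZZ2017}, in which each variable dominates all the less important ones.

\paragraph*{Related work}

General bounds on proper learning with equivalence queries are given in \cite{BCGS2002,HLM2021} in terms of the size or Littlestone dimension of a class and its dual Helly number.
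For polynomial threshold functions of degree $D$, the lower bounds given by these parameters are at most $O(n^{D+1})$.
The plan of answering every hypothesis with an uninformative counterexample is the method of approximate fingerprints of Angluin \cite{Angluin1990}.
Adversaries that work through geometrically decreasing scales are standard in convex optimization, where the separating hyperplanes can be chosen freely; see \cite{NemirovskiYudin1983} and, for a recent example, \cite{BKM2025}.

Our targets have weights of order $n^{\Omega(n)}$.
Threshold functions that need such weights were constructed by H{\aa}stad \cite{Hastad1994} and by Alon and Vu \cite{AlonVu1997}.
Podolskii \cite{Podolskii2009} extended H{\aa}stad's bound to higher degree, and our averaging over sign changes in Claim~\ref{cl:additive} is a variant of the symmetrization used in that line of work.
We need more than large weights, namely exact small multiples of every weight, and so we use a different construction.
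It combines a greedy graph of large girth, in the spirit of Erd\H{o}s and Sachs \cite{ErdosSachs1963}, with the spreading of a value over a tree, a device familiar from the analysis of low-density parity-check codes \cite{KoetterVontobel2006}.

\paragraph*{Organization of the paper}
Section~\ref{sec:pre} defines the model and states the known results that we use.
In Section~\ref{sec:rich} we construct a linear image of the cube that contains long arithmetic progressions along all coordinate axes.
The tight bounds are proved in Section~\ref{sec:main}, and Section~\ref{sec:con} lists some remaining questions.

\section{Preliminaries}
\label{sec:pre}

We write $B=\{-1,1\}$ and $[m]=\{1,\ldots,m\}$.
The unit vectors of $\RR^d$ are $\vect{e}_1,\ldots,\vect{e}_d$, and $\|\vect{y}\|$ is the sum of the absolute values of the coordinates of $\vect{y}$.
Logarithms are binary.
We make no attempt to optimize constants.

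\subsection{Threshold functions}

\begin{definition}
Let $X\subset\RR^n$ be finite and let $D\geq 1$.
The class $\HH(X,D)$ consists of the functions $f\colon X\to\{0,1\}$ for which there is a real polynomial $Q$ of degree at most $D$ such that, for all $\vect{x}\in X$,
$$
f(\vect{x})=1 \iff Q(\vect{x})>0.
$$
We say that $Q$ \emph{represents} $f$.
\end{definition}

An invertible affine change of variables preserves degrees, so it does not matter whether the Boolean cube is written as $B^n$ or as $\{0,1\}^n$.
The threshold functions of $k$-valued logic form the class $\HH(E_k^n,1)$, where $E_k=\{0,1,\ldots,k-1\}$.

\subsection{Equivalence queries and learning complexity}

Let $\HH$ be a class of functions from a finite set $X$ to $\{0,1\}$, and let $f\in\HH$ be an unknown target.
In each round a \emph{learner} chooses a hypothesis $h\in\HH$, depending on the previous answers.
If $h=f$, the process stops.
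Otherwise the learner receives a point $\vect{x}$ with $h(\vect{x})\neq f(\vect{x})$.
A \emph{teacher for $f$} is a map that assigns such a counterexample to every $h\in\HH\setminus\{f\}$.

\begin{definition}
The \emph{learning complexity} $\LC(\HH)$ is the least $c$ such that some deterministic learner receives at most $c$ counterexamples, for every target and every choice of counterexamples.
The \emph{randomized learning complexity} $\RLC(\HH)$ is the infimum of the numbers $c$ such that some randomized learner receives at most $c$ counterexamples in expectation, for every target and every teacher for it.
\end{definition}

By definition, $\RLC(\HH)\leq\LC(\HH)$.

\begin{observation}\label{obs:restrict}
Let $\HH'$ be a class of functions on $X'$, let $\iota\colon X\to X'$ be a map, and let $\HH=\{h\circ\iota : h\in\HH'\}$.
Then $\LC(\HH)\leq\LC(\HH')$ and $\RLC(\HH)\leq\RLC(\HH')$.
\end{observation}

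Indeed, we can run a learner for $\HH'$, replacing each hypothesis $h$ by $h\circ\iota$ and each counterexample $\vect{x}$ by $\iota(\vect{x})$.
Until the target $f$ is found, this is a valid run for any fixed target $f'\in\HH'$ with $f'\circ\iota=f$.

\subsection{Known bounds}

\begin{theorem}\label{th:MT}{\rm\cite{MaassTuran1994}}
There are absolute constants $c_1,c_2>0$ such that for all $n,k\geq 2$
$$
c_1n^2\log k\leq \LC(\HH(E_k^n,1))\leq c_2n^2(\log n+\log k).
$$
\end{theorem}

The next result is needed only for Corollary~\ref{cor:points}.
A set of labelled points is \emph{inconsistent} with $\HH$ if no function in $\HH$ agrees with all the labels.

\begin{theorem}\label{th:BCGS}{\rm\cite{BCGS2002}}
Let $K\geq 2$, and suppose that every set of labelled points inconsistent with $\HH$ has an inconsistent subset of size at most $K$.
Then $\LC(\HH)\leq\lceil K\ln|\HH|\rceil$.
\end{theorem}

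\subsection{Rich sets}

For positive integers $\ell$ and $R$ let
$$
\Sigma(\ell,R)=\{\alpha\vect{e}_j : j\in[\ell],\ \alpha\in\ZZ,\ |\alpha|\leq R\}\subset\RR^\ell.
$$

\begin{definition}
A finite set $Y\subset\RR^\nu$ is \emph{$(\ell,R)$-rich} if $Y=-Y$ and there is a linear map $A\colon\RR^\nu\to\RR^\ell$ with $\Sigma(\ell,R)\subseteq A(Y)$.
\end{definition}

Binary expansion shows that a cube of dimension $O(\ell\log R)$ is $(\ell,R)$-rich.
This is too wasteful for our purpose, and the next section removes the factor $\log R$.

\section{Rich cubes of small dimension}
\label{sec:rich}

The \emph{incidence graph} of a family $\mathcal{T}$ of subsets of $[\ell]$ is the bipartite graph with parts $[\ell]$ and $\mathcal{T}$ in which every set is adjacent to its elements.
A set of size three is called a \emph{triple}.

\begin{claim}\label{cl:girth}
Let $q\geq 1$ and $\ell\geq 2^{10q}$.
There is a family $\mathcal{T}$ of $2\ell$ triples in $[\ell]$ whose incidence graph has no cycle of length at most $4q$.
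\end{claim}
\begin{proof}
We add triples one at a time, so that no short cycle appears and no element lies in more than $12$ triples.
Suppose that fewer than $2\ell$ triples have been chosen.
Fewer than $6\ell/12$ elements lie in $12$ triples, and hence more than $\ell/2$ elements are still available.
Each element shares a triple with at most $24$ others.
Therefore at most $25^{2q-1}$ elements are within distance $4q-2$ of a given element in the incidence graph.
Since $\ell/2>2\cdot 25^{2q-1}$, we can successively choose three available elements at pairwise distances at least $4q$.
They form a new triple, and every cycle through this triple has length at least $4q+2$.
\end{proof}

\begin{theorem}\label{th:rich}
Let $q\geq 1$ be an integer, $R=2^q$ and $\ell\geq R^{10}$.
Then the cube $B^{4\ell}$ is $(\ell,R)$-rich.
\end{theorem}
\begin{proof}
Let $\mathcal{T}$ be the family from Claim~\ref{cl:girth}, and let $\vect{e}_T$, $T\in\mathcal{T}$, be the unit vectors of $\RR^{\mathcal{T}}$.
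Let $W$ be the subspace spanned by the $\ell$ vectors $\sum_{T\ni i}\vect{e}_T$, $i\in[\ell]$.
We first show that for every $T\in\mathcal{T}$ and every integer $\alpha$ with $|\alpha|\leq R$, the vector $\alpha\vect{e}_T$ is congruent modulo $W$ to a vector in $\{-1,0,1\}^{\mathcal{T}}$.
By symmetry, we may assume that $\alpha\geq 0$.

Measure distances in the incidence graph from $T$.
The graph is bipartite and has no cycle of length at most $4q$.
Hence a vertex at distance $\delta$, where $1\leq\delta\leq 2q$, has exactly one neighbour at distance $\delta-1$, its \emph{parent}.
Its other neighbours, its \emph{children}, are at distance $\delta+1$.
All three neighbours of $T$ are its children.
Let $\mathcal{T}_j$ be the set of triples at distance $2j$.
We prove by induction on $j=0,\ldots,q$ that
$$
\alpha\vect{e}_T\equiv(-1)^j\sum_{S\in\mathcal{T}_j}\gamma_S\vect{e}_S \pmod W
$$
for some integers $0\leq\gamma_S\leq 2^{q-j}$.
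This holds for $j=0$.
Suppose that it holds for some $j<q$.
Each $S\in\mathcal{T}_j$ has at least two children, and for each child $i$ of $S$ the definition of $W$ gives
$$
\vect{e}_S\equiv-\sum_{S'\text{ is a child of }i}\vect{e}_{S'}\pmod W.
$$
Apply this congruence to $\lfloor\gamma_S/2\rfloor\vect{e}_S$ with one child of $S$, and to $\lceil\gamma_S/2\rceil\vect{e}_S$ with another.
As parents are unique, every triple of $\mathcal{T}_{j+1}$ receives at most one contribution, of absolute value at most $2^{q-j-1}$.
This completes the induction, and the case $j=q$ is the required statement.

The space $\RR^{\mathcal{T}}/W$ has dimension at least $\ell$.
We can therefore choose triples $T_1,\ldots,T_\ell$ whose unit vectors are linearly independent modulo $W$, and a linear map $A_0\colon\RR^{\mathcal{T}}\to\RR^\ell$ that vanishes on $W$ and sends $\vect{e}_{T_j}$ to $\vect{e}_j$ for all $j\in[\ell]$.
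By the above, the image of $\{-1,0,1\}^{\mathcal{T}}$ under $A_0$ contains $\Sigma(\ell,R)$.
Every vector in $\{-1,0,1\}^{\mathcal{T}}$ is the average of two vectors in $B^{\mathcal{T}}$.
So the map $A(\vect{y},\vect{y}')=A_0(\vect{y}+\vect{y}')/2$ shows that $B^{\mathcal{T}}\times B^{\mathcal{T}}=B^{4\ell}$ is $(\ell,R)$-rich.
\end{proof}

\section{Learning complexity of threshold functions}
\label{sec:main}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
For every fixed $D\geq 1$, both $\LC(\HH(B^n,D))$ and $\RLC(\HH(B^n,D))$ are $\Theta(n^{2D}\log n)$ as $n\to\infty$.
In particular, the learning complexity of Boolean threshold functions of $n$ variables is $\Theta(n^2\log n)$.
\end{theorem}

We derive it from Theorem~\ref{th:rich} and the following bound for products of rich sets.

\begin{theorem}\label{th:general}
Let $D,\ell,m,L,q$ be positive integers and let $R=2^q$. Suppose that
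\begin{equation}\label{eq:param}
R\geq 4,\qquad (R/2)^{L-1}\geq 6m,\qquad m(L+3)+1\leq\ell^D.
\end{equation}
If $Y$ is $(\ell,R)$-rich and $X=B^D\times Y^{10D}$, then $\RLC(\HH(X,D))\geq qm^2/8$.
\end{theorem}

The proof has three steps, throughout which we keep the notation of Theorem~\ref{th:general} and put $d=\ell^D$ and $\HH=\HH(X,D)$.
In Section~\ref{sec:linear} we show that a hypothesis which is correct at the points of known value behaves like a linear form on $\RR^d$, up to a small error.
In Section~\ref{sec:sum} we define the targets and use two summation identities to locate errors of any such hypothesis.
In Section~\ref{sec:teacher} we describe the teacher and count its counterexamples.
Theorem~\ref{th:main} and two corollaries are then deduced in Section~\ref{sec:tight}.

\subsection{From hypotheses to linear forms}
\label{sec:linear}

Let $A$ be a linear map with $\Sigma(\ell,R)\subseteq A(Y)$.
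We split a point $\vect{x}\in X$ into eleven \emph{rows}.
Row $0$ is $(x_{01},\ldots,x_{0D})\in B^D$, and for $i\in[10]$ row $i$ is $(x_{i1},\ldots,x_{iD})\in Y^D$.
Define
$$
Z_0(\vect{x})=x_{01}\cdots x_{0D}\in B,
\qquad
Z_i(\vect{x})=Ax_{i1}\otimes\cdots\otimes Ax_{iD}\in\RR^d\quad(i\in[10]).
$$
For $D=1$ these are simply $x_{01}$ and $Ax_{i1}$.
For $\vect{v}\in\ZZ^d$ let
$$
P_{\vect{v}}(z_0,z_1,\ldots,z_{10})=z_0+2\,\vect{v}\cdot(z_1+\cdots+z_{10}),
$$
and let $f_{\vect{v}}\in\HH$ be the function represented by $P_{\vect{v}}(Z_0(\vect{x}),\ldots,Z_{10}(\vect{x}))$, which is a polynomial of degree $D$.

For $\vect{z}=(z_0,\ldots,z_{10})\in B\times\Sigma(d,R)^{10}$ let $X(\vect{z})$ be the set of points $\vect{x}\in X$ with $Z_i(\vect{x})=z_i$ for all $i$.
This set is a product $X_0(z_0)\times\cdots\times X_{10}(z_{10})$ with one factor for each row.
It is non-empty, because every element of $\Sigma(d,R)$ is a tensor product of $D$ elements of $\Sigma(\ell,R)$.

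Given $h\in\HH$, fix a polynomial $Q$ of degree at most $D$ representing it.
Let $F(\vect{z})$ be the average of $Q$ over $X(\vect{z})$, and let $\Phi(\vect{z})=F(\vect{z})-F(-\vect{z})$.
Then
\begin{equation}\label{eq:sign}
h\equiv 1\text{ on }X(\vect{z})\ \text{ and }\ h\equiv 0\text{ on }X(-\vect{z})
\quad\Longrightarrow\quad \Phi(\vect{z})>0.
\end{equation}

\begin{claim}\label{cl:additive}
There are a number $c$ and odd functions $\varphi_i\colon\Sigma(d,R)\to\RR$ such that
$\Phi(\vect{z})=cz_0+\varphi_1(z_1)+\cdots+\varphi_{10}(z_{10})$.
\end{claim}
\begin{proof}
Since $\Phi$ depends linearly on $Q$, it is enough to treat a monomial $Q$ of degree at most $D$.
In this case $F(\vect{z})=F_0(z_0)\cdots F_{10}(z_{10})$, where $F_i(z_i)$ is the average over $X_i(z_i)$ of the part of $Q$ that belongs to row $i$.

If $Q$ involves no row other than row $i$, then $\Phi(\vect{z})=F_i(z_i)-F_i(-z_i)$ is an odd function of $z_i$.
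For $i=0$, such a function is a multiple of $z_0$.

If $Q$ involves at least two rows, then its degree in each row is less than $D$.
So for each $i$ there is $j\in[D]$ such that $Q$ does not involve $x_{ij}$.
Replacing $x_{ij}$ by $-x_{ij}$ is a bijection from $X_i(z_i)$ to $X_i(-z_i)$, and hence $F_i(z_i)=F_i(-z_i)$.
As this holds for all $i$, we get $\Phi\equiv 0$.
\end{proof}

We need three definitions.
\begin{itemize}
\item A function $h\in\HH$ \emph{respects} a non-empty set $V\subseteq\ZZ^d$ if, at every point where all the functions $f_{\vect{v}}$, $\vect{v}\in V$, take the same value, $h$ takes this value too.
\item A vector $\vect{y}\in\ZZ^d$ is \emph{short} if it has between one and four non-zero coordinates, each of absolute value at most $R$.
\item A vector $\vect{y}\in\ZZ^d$ \emph{refutes} $h$ if there is a point $\vect{x}\in X$ such that $h(\vect{x})\neq f_{\vect{v}}(\vect{x})$ for all $\vect{v}\in\ZZ^d$ with $\vect{v}\cdot\vect{y}\leq 0$.
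We fix one such point and denote it by $\vect{x}(h,\vect{y})$.
\end{itemize}

\begin{lemma}\label{lem:linear}
Let $V\subseteq\ZZ^d$ be a non-empty set with $\vect{v}\cdot\vect{e}_1=1$ and $\vect{v}\cdot\vect{e}_2=9$ for all $\vect{v}\in V$.
If $h\in\HH$ respects $V$, then there is $\vect{w}\in\RR^d$ such that
\begin{enumerate}
\item[(a)] $\vect{w}\cdot\vect{e}_2\geq 8$;
\item[(b)] if $\vect{y}$ is short and $\vect{v}\cdot\vect{y}=0$ for all $\vect{v}\in V$, then $|\vect{w}\cdot\vect{y}|\leq 3\|\vect{y}\|$;
\item[(c)] if $\vect{y}$ is short and $\vect{w}\cdot\vect{y}\geq 3\|\vect{y}\|$, then $\vect{y}$ refutes $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P_{\vect{v}}(\vect{z})>0$, then $f_{\vect{v}}\equiv 1$ on $X(\vect{z})$ and $f_{\vect{v}}\equiv 0$ on $X(-\vect{z})$.
Since $h$ respects $V$, (\ref{eq:sign}) shows that $\Phi(\vect{z})>0$ whenever $P_{\vect{v}}(\vect{z})>0$ for all $\vect{v}\in V$.
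We use this fact three times.
The choice $\vect{z}=(1,0,\ldots,0)$ gives $c>0$, and we rescale $Q$ so that $c=1$.
The choice $z_0=-1$, $z_i=\vect{e}_1$, with the other entries zero, gives
\begin{equation}\label{eq:unit}
\varphi_i(\vect{e}_1)>1\qquad(i\in[10]).
\end{equation}
Finally, the choices $(1,z_1,\ldots,z_{10})$ and $(1,-z_1,\ldots,-z_{10})$ give
\begin{equation}\label{eq:zero}
\Bigl|\sum_{i=1}^{10}\varphi_i(z_i)\Bigr|<1
\quad\text{if}\quad
\vect{v}\cdot\sum_{i=1}^{10}z_i=0\ \text{ for all }\vect{v}\in V.
\end{equation}

Define $\vect{w}$ by $w_j=\varphi_1(\vect{e}_j)$.
By (\ref{eq:zero}) with $z_1=-\vect{e}_2$ and $z_2=\cdots=z_{10}=\vect{e}_1$, and by (\ref{eq:unit}), we have $-w_2+9<1$.
This proves (a).

Let $i\in\{2,3,4,5\}$, $j\in[d]$, and let $\alpha$ be an integer with $0\leq\alpha<R$.
Two applications of (\ref{eq:zero}) give
\begin{align*}
\bigl|w_j+\varphi_i(\alpha\vect{e}_j)+\varphi_6(-(\alpha+1)\vect{e}_j)\bigr|&<1,\\
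\bigl|\varphi_i((\alpha+1)\vect{e}_j)+\varphi_6(-(\alpha+1)\vect{e}_j)\bigr|&<1.
\end{align*}
Hence $\varphi_i((\alpha+1)\vect{e}_j)-\varphi_i(\alpha\vect{e}_j)$ differs from $w_j$ by less than $2$.
As $\varphi_i$ is odd, it follows that $|\varphi_i(\alpha\vect{e}_j)-\alpha w_j|\leq 2|\alpha|$ for all integers $\alpha$ with $|\alpha|\leq R$.

Now let $\vect{y}$ be short.
Write $\vect{y}=z_2+z_3+z_4+z_5$, where the summands belong to $\Sigma(d,R)$ and have disjoint supports, and put $z_i=0$ for the other $i\in[10]$.
By the previous paragraph,
\begin{equation}\label{eq:approx}
\Bigl|\sum_{i=1}^{10}\varphi_i(z_i)-\vect{w}\cdot\vect{y}\Bigr|\leq 2\|\vect{y}\|.
\end{equation}
Since $\|\vect{y}\|\geq 1$, statement (b) follows from (\ref{eq:zero}) and (\ref{eq:approx}).

To prove (c), put $\vect{z}=(-1,z_1,\ldots,z_{10})$.
By (\ref{eq:approx}) we have $\Phi(\vect{z})\geq\|\vect{y}\|-1\geq 0$, and so $\Phi(-\vect{z})\leq 0$.
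By (\ref{eq:sign}) applied to $-\vect{z}$, there is a point $\vect{x}\in X(-\vect{z})$ with $h(\vect{x})=0$ or a point $\vect{x}\in X(\vect{z})$ with $h(\vect{x})=1$.
On the other hand, $\vect{v}\cdot\vect{y}\leq 0$ implies $P_{\vect{v}}(-\vect{z})=1-2\,\vect{v}\cdot\vect{y}>0$, so that $f_{\vect{v}}\equiv 1$ on $X(-\vect{z})$ and $f_{\vect{v}}\equiv 0$ on $X(\vect{z})$.
Thus $h(\vect{x})\neq f_{\vect{v}}(\vect{x})$ for all such $\vect{v}$.
\end{proof}

\subsection{Nested targets and two summation identities}
\label{sec:sum}

By (\ref{eq:param}), we can choose $m(L+3)+1$ distinct unit vectors of $\RR^d$ and name them
$$
\vect{e}_1;\quad \vect{r}_0=\vect{e}_2,\ \vect{r}_1,\ldots,\vect{r}_{mL};\quad
\vect{a}_1,\ldots,\vect{a}_m;\quad \vect{b}_1,\ldots,\vect{b}_m;\quad \vect{p}_1,\ldots,\vect{p}_{m-1}.
$$
We also put $\vect{p}_0=\vect{p}_m=\vect{0}$, and
$$
\vect{s}_t=\vect{r}_{tL}\quad(0\leq t\leq m),\qquad \vect{u}_t=\vect{r}_{(t-1)L+1}\quad(1\leq t\leq m).
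$$

Let $\pi$ be a permutation of $[m]$ and let $\beta\colon[m]\times[m]\to\{0,\ldots,R-1\}$.
Define $\vect{v}=\vect{v}(\pi,\beta)\in\ZZ^d$ by
\begin{gather*}
\vect{v}\cdot\vect{e}_1=1,\qquad \vect{v}\cdot\vect{r}_j=9R^j\quad(0\leq j\leq mL),\\
\vect{v}\cdot\vect{a}_{\pi(t)}=\vect{v}\cdot\vect{s}_t,\qquad
\vect{v}\cdot\vect{b}_{\pi(t)}=\beta(t,\pi(t))\,\vect{v}\cdot\vect{s}_t\quad(t\in[m]),\\
\vect{v}\cdot\vect{p}_i=\sum_{j=1}^{i}\vect{v}\cdot(\vect{a}_j-\vect{s}_j)\quad(i\in[m-1]),
\end{gather*}
all other coordinates being zero.
The last formula also holds for $i=0$ and for $i=m$, where both sides vanish.
Therefore every $\vect{v}(\pi,\beta)$ is orthogonal to the short vectors
$$
\vect{g}_i=\vect{a}_i-\vect{s}_i+\vect{p}_{i-1}-\vect{p}_i\qquad(i\in[m]).
$$

We call the pair $(\vect{a}_i,\vect{b}_i)$ \emph{block} $i$.
The permutation places block $\pi(t)$ at \emph{level} $t$, where its weights dominate those of the blocks at lower levels.
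The numbers $\beta(t,i)$ with $i\neq\pi(t)$ do not affect the target.
They are decoys: the teacher will reveal whether $i=\pi(t)$ only after a binary search for $\beta(t,i)$ has been completed.

For $t\in[m]$ we denote by
\begin{itemize}
\item[$U_t$] the set $[m]\setminus\{\pi(t+1),\ldots,\pi(m)\}$;
\item[$V_t$] the set of all vectors $\vect{v}(\pi',\beta')$ such that $\pi'(j)=\pi(j)$ for every $j>t$.
\end{itemize}
Both sets depend only on $\pi(t+1),\ldots,\pi(m)$.
For $t,i\in[m]$ and $\alpha\in[R-1]$ define the short vectors
$$
\vect{y}^0_{t,i,\alpha}=\vect{b}_i-(\alpha-1)\vect{a}_i-\vect{u}_t,\qquad
\vect{y}^1_{t,i,\alpha}=\alpha\vect{a}_i-\vect{b}_i-\vect{u}_t,\qquad
\vect{y}_{t,i}=\vect{a}_i-\vect{u}_t.
$$

\begin{claim}\label{cl:target}
Let $\vect{v}=\vect{v}(\pi,\beta)$, $t\in[m]$, $i\in U_t$ and $\alpha\in[R-1]$.
\begin{enumerate}
\item If $\beta(t,i)<\alpha$, then $\vect{v}\cdot\vect{y}^0_{t,i,\alpha}\leq 0$.
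\item If $\beta(t,i)\geq\alpha$, then $\vect{v}\cdot\vect{y}^1_{t,i,\alpha}\leq 0$.
\item If $i\neq\pi(t)$, then $\vect{v}\cdot\vect{y}_{t,i}\leq 0$.
\end{enumerate}
\end{claim}
\begin{proof}
If $i=\pi(t)$, the first two statements follow from $\vect{v}\cdot\vect{b}_i=\beta(t,i)\,\vect{v}\cdot\vect{a}_i$, since $\vect{v}\cdot\vect{a}_i$ and $\vect{v}\cdot\vect{u}_t$ are positive.
If $i\neq\pi(t)$, then block $i$ lies at a level below $t$.
Hence
$$
0\leq\vect{v}\cdot\vect{b}_i\leq R\,\vect{v}\cdot\vect{a}_i\leq R\,\vect{v}\cdot\vect{s}_{t-1}=\vect{v}\cdot\vect{u}_t,
$$
and all three inner products are non-positive, regardless of $\beta(t,i)$.
\end{proof}

\begin{lemma}\label{lem:forced}
Let $t\in[m]$ and suppose that $h\in\HH$ respects $V_t$.
Then there is $i\in U_t$ such that $\vect{y}_{t,i}$ refutes $h$ and, for every $\alpha\in[R-1]$, at least one of $\vect{y}^0_{t,i,\alpha}$ and $\vect{y}^1_{t,i,\alpha}$ refutes $h$.
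\end{lemma}
\begin{proof}
Let $\vect{w}$ be the vector given by Lemma~\ref{lem:linear} for $V=V_t$.
The short vector $\vect{r}_{j+1}-R\vect{r}_j$ is orthogonal to $V_t$.
So if $\vect{w}\cdot\vect{r}_j\geq 8$, then Lemma~\ref{lem:linear}(b) and $R\geq 4$ give
$$
\vect{w}\cdot\vect{r}_{j+1}\geq R\,\vect{w}\cdot\vect{r}_j-3(R+1)\geq R(\vect{w}\cdot\vect{r}_j-4)\geq\frac R2\,\vect{w}\cdot\vect{r}_j.
$$
By Lemma~\ref{lem:linear}(a) and induction, this holds for all $j<mL$.
In particular, all the numbers $\vect{w}\cdot\vect{r}_j$ are positive, and by (\ref{eq:param})
\begin{equation}\label{eq:growth}
\vect{w}\cdot\vect{u}_t\geq 4R,\qquad
\vect{w}\cdot\vect{s}_t\geq(R/2)^{L-1}\,\vect{w}\cdot\vect{u}_t\geq 6m\,\vect{w}\cdot\vect{u}_t.
\end{equation}

The vectors $\vect{p}_i$ cancel in $\vect{g}_1+\cdots+\vect{g}_m$, which gives the first summation identity:
\begin{equation}\label{eq:long}
\sum_{i\in U_t}\vect{a}_i=\sum_{j=1}^{t}\vect{s}_j+\sum_{i=1}^{m}\vect{g}_i+\sum_{j=t+1}^{m}(\vect{s}_j-\vect{a}_{\pi(j)}).
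\end{equation}
The terms of the last two sums are short and orthogonal to $V_t$, and their norms are at most $4$ and $2$, respectively.
By Lemma~\ref{lem:linear}(b) and (\ref{eq:growth}),
$$
\sum_{i\in U_t}\vect{w}\cdot\vect{a}_i\geq\vect{w}\cdot\vect{s}_t-12m-6m\geq m\,(6\,\vect{w}\cdot\vect{u}_t-18)>0.
$$
As $|U_t|\leq m$, some $i\in U_t$ satisfies $\vect{w}\cdot\vect{a}_i\geq 6\,\vect{w}\cdot\vect{u}_t-18$.
For this $i$ we have
\begin{equation}\label{eq:heavy}
\vect{w}\cdot(\vect{a}_i-2\vect{u}_t)\geq 16R-18\geq 3(2R+1).
\end{equation}
It follows that $\vect{w}\cdot\vect{y}_{t,i}\geq 6=3\|\vect{y}_{t,i}\|$, and so $\vect{y}_{t,i}$ refutes $h$ by Lemma~\ref{lem:linear}(c).

The second summation identity is
\begin{equation}\label{eq:short}
\vect{y}^0_{t,i,\alpha}+\vect{y}^1_{t,i,\alpha}=\vect{a}_i-2\vect{u}_t.
\end{equation}
The norms of the two vectors on the left add up to $2\alpha+3\leq 2R+1$.
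By (\ref{eq:heavy}), one of them, say $\vect{y}$, satisfies $\vect{w}\cdot\vect{y}\geq 3\|\vect{y}\|$.
This vector refutes $h$ by Lemma~\ref{lem:linear}(c).
\end{proof}

\subsection{The teacher}
\label{sec:teacher}

For each pair $(\pi,\beta)$ we define a teacher for the target $f=f_{\vect{v}(\pi,\beta)}$.
Given a hypothesis $h$, it performs the following steps for $t=m,m-1,\ldots,1$, and stops as soon as it returns a point.

\begin{enumerate}
\item If $h$ does not respect $V_t$, return a point at which $h$ differs from all the functions $f_{\vect{v}'}$, $\vect{v}'\in V_t$.
Otherwise choose $i\in U_t$ as in Lemma~\ref{lem:forced}.
Both choices are made by a fixed rule that depends only on $h$, $t$ and $\pi(t+1),\ldots,\pi(m)$.

\item Read the $q$ binary digits of $\beta(t,i)$ one at a time, starting from the most significant.
Before a digit is read, the preceding digits confine $\beta(t,i)$ to an interval of integers of even length.
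Let $\alpha$ be the least element of the upper half of this interval.
Then $\alpha\in[R-1]$, and the new digit $\varepsilon$ is $0$ if $\beta(t,i)<\alpha$ and $1$ otherwise.
If $\vect{y}^{\varepsilon}_{t,i,\alpha}$ refutes $h$, return $\vect{x}(h,\vect{y}^{\varepsilon}_{t,i,\alpha})$.
Otherwise go on to the next digit.

\item Test whether $\pi(t)=i$.
If not, return $\vect{x}(h,\vect{y}_{t,i})$.
\end{enumerate}

We call the run \emph{complete} if no point is returned at any of the $m$ levels.
After a complete run with $h\neq f$, the teacher returns the lexicographically first counterexample.

Every point returned in Steps 1--3 is a counterexample.
For Step 1 this is because $\vect{v}(\pi,\beta)\in V_t$, and for Steps 2 and 3 it follows from Claim~\ref{cl:target}.
In particular, if the procedure is applied to $h=f$, then the run is complete.

\begin{proof}[Proof of Theorem~\ref{th:general}]
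Choose $\pi$ and $\beta$ independently and uniformly at random.
It suffices to show that every deterministic learner receives at least $qm^2/8$ counterexamples in expectation from the corresponding teacher.
The same is then true for a randomized learner, by conditioning on its random choices, and hence it is true for some fixed pair $(\pi,\beta)$.
There are finitely many pairs, so we may assume that the deterministic learner finds the target for each of them.

Apply the teacher's procedure to all hypotheses of the learner, including the last one, and follow the process up to the end of the first complete run.
In this period the process accesses $(\pi,\beta)$ only through the digits read in Step 2 and the tests made in Step 3.
Indeed, when a run reaches level $t$, its own tests have already identified $\pi(t+1),\ldots,\pi(m)$.
Thus, at every moment, the hypotheses and counterexamples so far and the next access are determined by the results of the earlier accesses.
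Conditionally on these results, the digits that have never been read are independent and uniform, and $\pi$ is uniform among the permutations consistent with the tests.

Let $N_t$ be the number of distinct indices $i$ for which the equality $\pi(t)=i$ is tested.
No test is made at level $t$ before $\pi(t+1),\ldots,\pi(m)$ are identified, and no test is made at a lower level before $\pi(t)$ is identified.
So when $j$ indices of $U_t$ have been rejected at level $t$ and none accepted, the next new index is accepted with probability $1/(t-j)$.
Some index is eventually accepted, because the last run is complete.
Hence the number of distinct indices tested up to the first acceptance is uniform on $[t]$, and
$$
\mathbb{E}\,N_t\geq\frac{t+1}{2}.
$$

Let $M$ be the number of distinct digits of $\beta$ that are read.
The equality $\pi(t)=i$ is tested only after all $q$ digits of $\beta(t,i)$ have been read.
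Therefore
$$
\mathbb{E}\,M\geq q\sum_{t=1}^m\mathbb{E}\,N_t\geq\frac{qm^2}{4}.
$$

Finally, consider a moment at which a digit is about to be read for the first time.
The current $h,t,i$ and $\alpha$ are determined by the earlier results.
By Lemma~\ref{lem:forced}, at least one of the two values of the digit makes the teacher return a counterexample at once.
This event therefore has conditional probability at least $1/2$.
Different digits account in this way for different rounds, since a returned point ends the run.
Summing over the $qm^2$ digits of $\beta$, we conclude that the expected number of counterexamples is at least $\frac12\,\mathbb{E}\,M\geq qm^2/8$.
\end{proof}

\subsection{Tight bounds}
\label{sec:tight}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For the lower bound, put
$$
\ell=\Bigl\lfloor\frac{n-D}{40D}\Bigr\rfloor,\qquad
q=\Bigl\lfloor\frac{\log\ell}{10}\Bigr\rfloor,\qquad
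L=20D+1,\qquad
m=\Bigl\lfloor\frac{\ell^D-1}{L+3}\Bigr\rfloor,
$$
and $R=2^q$.
For large $n$ we have $R\geq 4$ and $R/2>\ell^{1/10}/4\geq\ell^{1/20}$.
Hence $(R/2)^{L-1}\geq\ell^D\geq 6m$, and (\ref{eq:param}) holds.
Since $\ell\geq R^{10}$, the cube $Y=B^{4\ell}$ is $(\ell,R)$-rich by Theorem~\ref{th:rich}.
The set $X=B^D\times Y^{10D}$ is a cube of dimension $D+40D\ell\leq n$, which we identify with a face of $B^n$.
By Observation~\ref{obs:restrict} and Theorem~\ref{th:general},
$$
\RLC(\HH(B^n,D))\geq\frac{qm^2}{8}=\Omega(n^{2D}\log n).
$$

The upper bound is a standard consequence of Theorem~\ref{th:MT}.
Let $n'=\sum_{j=1}^D\binom nj$, and let $\iota\colon B^n\to B^{n'}$ list the values of all non-constant multilinear monomials of degree at most $D$.
Then $\HH(B^n,D)=\{h\circ\iota: h\in\HH(B^{n'},1)\}$.
By Observation~\ref{obs:restrict} and Theorem~\ref{th:MT},
$$
\LC(\HH(B^n,D))=O\bigl((n')^2\log n'\bigr)=O(n^{2D}\log n).
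$$
As $\RLC\leq\LC$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:grid}
$\LC(\HH(E_k^n,1))=\Theta(n^2\log(nk))$, uniformly in $n,k\geq 2$.
\end{corollary}
\begin{proof}
Since $\{0,1\}^n\subseteq E_k^n$, Observation~\ref{obs:restrict} and Theorem~\ref{th:main} give a lower bound of $\Omega(n^2\log n)$ for all $n$ larger than an absolute constant.
Theorem~\ref{th:MT} gives the upper bound, and also the lower bound $c_1n^2\log k$, which by itself covers the remaining values of $n$.
\end{proof}

\begin{corollary}\label{cor:points}
Let $n$ be sufficiently large and $N\geq n^{20}$.
The maximum of $\LC(\HH(X,1))$ over all sets $X$ of at most $N$ points in $\RR^n$ is $\Theta(n^2\log N)$, with absolute constants.
The same holds for $\RLC$.
\end{corollary}
\begin{proof}
By Kirchberger's theorem, two finite sets in $\RR^n$ can be strictly separated by a hyperplane if every $n+2$ or fewer of their points can.
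Moreover, by Schl\"afli's bound on the number of regions of a hyperplane arrangement, $|\HH(X,1)|\leq 2\sum_{j=0}^n\binom{N-1}{j}\leq 2N^n$.
So Theorem~\ref{th:BCGS} with $K=n+2$ gives the upper bound.

For the lower bound take $D=1$, $\ell=\lfloor(n-1)/10\rfloor$, $q=\lfloor(\log N)/20\rfloor$, $L=3$ and $m=\lfloor(\ell-1)/6\rfloor$.
Then $R=2^q\geq n/2$, and (\ref{eq:param}) holds for large $n$.
The set $Y=\Sigma(\ell,R)$ is $(\ell,R)$-rich.
The set $X=B\times Y^{10}$ lies in a space of dimension $10\ell+1\leq n$ and has $2(2R\ell+1)^{10}\leq(Rn)^{10}\leq N$ points.
By Theorem~\ref{th:general}, $\RLC(\HH(X,1))\geq qm^2/8=\Omega(n^2\log N)$.
\end{proof}

\section{Conclusion and open problems}
\label{sec:con}

We have determined, up to a constant factor, the number of counterexamples that a threshold gate needs in order to learn.
It is $\Theta(n^2\log n)$ on the Boolean cube (Theorem~\ref{th:main}) and $\Theta(n^2\log(nk))$ on the grid $E_k^n$ (Corollary~\ref{cor:grid}).
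On the cube, our proof uses at most $m!\,R^m=2^{O(n\log n)}$ targets, which the halving algorithm learns with $O(n\log n)$ counterexamples.
The additional factor of $n$ is due entirely to the form of the hypotheses.

The argument does not cover learners that may also ask membership queries, because a single such query tells whether $\pi(t)=i$ for a given $i\in U_t$.
Can Boolean threshold functions be learned properly with $O(n^2)$ equivalence and membership queries in total?

For polynomial threshold functions of fixed degree $D$ we obtained the bound $\Theta(n^{2D}\log n)$, with constants that depend on $D$.
The order of the learning complexity when $D$ grows with $n$ remains open.

Lastly, the constant in our lower bound is very small.
Does the ratio $\LC(\HH(B^n,1))/(n^2\log n)$ converge, and if so, to what limit?

\end{document}
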